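\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\mc}{maxcut}
\DeclareMathOperator{\OPT}{OPT}

\title{On the Complexity of BWT-runs Minimization\\ with Few Repeated Symbols or Few Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of runs in the Burrows-Wheeler Transform (BWT) of a text depends on the order of its alphabet. Bentley, Gibney, and Thankachan proved that finding the best order is NP-hard and APX-hard. Their texts contain many repeated symbols, some of them very frequent. We determine how much repetition the hardness needs.

We prove that the problem is NP-complete and APX-complete when only two symbols occur more than once, and also when no symbol occurs more than twice. Neither number can be lowered unless P${}={}$NP. When every symbol occurs at most $f$ times, the best polynomial-time approximation ratio is $\Theta(\log f)$, over the whole range $2\le f\le n$.

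We also settle the problem, left open in their paper, of placing the end markers of a string collection anywhere in a fixed alphabet order. It is APX-hard for binary strings, and it has a constant-factor approximation over every alphabet.
\end{abstract}

\section{Introduction and Related Work}

The BWT \cite{BW} of a text $T[1,n]$ lists the last symbols of the circular shifts of $T$, taken in lexicographic order. On repetitive texts it has few \emph{runs} of equal symbols, and their number $r$ governs the size of compressed indexes such as those of Gagie et al.~\cite{GNP}. Pattern matching works under any order of the alphabet, so one is free to choose an order that makes $r$ small.

Bentley, Gibney, and Thankachan \cite{BGT} showed that this choice is NP-hard and APX-hard. Their reduction has one repeated symbol for each vertex of a graph, and one symbol that fills most of the text. A collection of sequencing reads looks quite different: four symbols repeat, and all others are end markers that occur once. If the markers must precede the other symbols, an optimal order can be found in linear time \cite{BGT}. The same paper asks what happens when the markers may go anywhere. We answer this question, and in doing so strengthen its hardness theorem.

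\medskip\noindent\textbf{Related Work:}
Every order is an $O(\log^2 n)$-approximation, as was deduced in \cite{BGT} from a theorem of Kempa and Kociumaka \cite{KK}. We know of no better published ratio in terms of $n$, and of no stronger published inapproximability result. Heuristics are evaluated by Major et al.~\cite{Major}. For string collections whose markers come first, see Cazaux and Rivals \cite{CR} and Cenzato et al.~\cite{CGLR}. Cenzato and Lipt\'ak \cite{CL} bound the loss from sorting such markers colexicographically, a rule that we use to break ties. Giancarlo et al.~\cite{GMRS} minimize runs by permuting the children of each suffix tree node independently. We use the same tree view, with one order shared by all nodes.

Fibonacci words have two BWT runs \cite{MRS}, and Giuliani et al.~\cite{G1,G2} showed that one added symbol can raise this to $\Theta(\log n)$. Lemma~\ref{lem:fib} is a version of that phenomenon.

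\section{Problem Definitions and Our Results}

A text has length $n\ge2$, uses $\sigma$ distinct symbols, and ends with a symbol $\$$ that occurs nowhere else. Let $r(\pi)$ be the number of runs in its BWT under the alphabet order $\pi$, which we also write as $\prec$. A symbol is \emph{repeated} if it occurs more than once. Logarithms are binary.

\begin{problem}[Alphabet Ordering (AO)]
Given $T$, find an order $\pi$ with $\$$ first that minimizes $r(\pi)$.
\end{problem}

NP-completeness refers to deciding whether the minimum is at most a given integer.

\begin{theorem}\label{thm:main}
AO is NP-complete and APX-complete on each of the following classes:
\begin{enumerate}
\item[(a)] texts with only two repeated symbols;
\item[(b)] texts in which no symbol occurs more than twice.
\end{enumerate}
With at most one repeated symbol, AO is solvable in polynomial time.
\end{theorem}

The next problem is the open problem of \cite{BGT}, called there Constrained Alphabet Ordering with arbitrary placement.

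\begin{problem}[Arbitrary Placement (AP)]
Given $T$, a set of \emph{markers} that each occur once in $T$, and an order on the remaining \emph{fixed} symbols, extend this order to an order $\pi$ of all symbols that minimizes $r(\pi)$.
\end{problem}

\begin{theorem}\label{thm:ap}
AP is NP-complete and APX-hard, even for texts $T_0\$_0\cdots T_{d-1}\$_{d-1}$ with binary $T_i$. It has a polynomial-time approximation algorithm whose ratio is an absolute constant, independent of the alphabet.
\end{theorem}

Part (b) of Theorem~\ref{thm:main} is the first case of a tight bound for every frequency. Below, $f$ is either a constant or a nondecreasing unbounded function $f(n)\le n$ computable in polynomial time.

\begin{theorem}\label{thm:freq}
There is an absolute constant $c>0$ such that, for every $f\ge2$, the following holds on texts in which each symbol occurs at most $f$ times. Approximating AO within $1+c\log f$ is NP-hard, and every order is an $O(\log f)$-approximation.
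\end{theorem}

As a function of the number $k$ of repeated symbols, the ratio instead jumps near $k=\log n$.

\begin{corollary}\label{cor:k}
AO has a constant-factor approximation in time $k!\,n^{O(1)}$, which is polynomial for $k=O(\log n/\log\log n)$. Conversely, there is $c>0$ such that for every $\gamma>0$, a polynomial-time $c\log n$-approximation for $k\le\log^{1+\gamma}n$ would solve 3SAT with $m$ clauses in time $2^{O(m^{1-\delta})}$ for some $\delta>0$.
\end{corollary}

See \cite{SH} for lower bounds of this last form. None of our results assumes the Exponential Time Hypothesis.

\section{Preliminaries}

\subsection{The LF-map}

We call the circular shifts \emph{rows}. The \emph{color} of a row is its last symbol, which is the symbol preceding it in the circular text. Rows with a given prefix are consecutive under every order, and those starting with $a$ form the \emph{$a$-block}. Reversing $\pi$ reverses the BWT and so preserves $r(\pi)$.

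A \emph{gap} is a pair of adjacent rows. It is a \emph{break} if their colors differ, so there are $r(\pi)-1$ breaks. The LF-map moves the last symbol of a row to its front. It sends a gap that is not a break to another gap. This map on gaps is injective and lengthens the common prefix by one.

\subsection{L-reductions}

An L-reduction \cite{PY} maps instances of a problem $A$ to instances of $B$, and solutions back, in polynomial time. It must satisfy $\OPT_B=O(\OPT_A)$, and the additive error in $A$ must be at most a constant times the additive error in $B$. Such reductions preserve APX-hardness. We use two known results.

\begin{lemma}[\cite{AK}]\label{lem:cut}
Max-Cut is NP-hard and APX-hard, even on cubic graphs.
\end{lemma}

\begin{lemma}[\cite{Dinur,PY}]\label{lem:pcp}
A 3-CNF formula with $m$ clauses can be mapped in polynomial time to one with $m\log^{O(1)}m$ clauses and $O(1)$ occurrences per variable, as follows. A satisfiable input gives a satisfiable output. Otherwise every assignment violates a constant fraction of the output clauses.
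\end{lemma}

\section{Hardness of Alphabet Ordering}

In this section each occurrence of $\square$ denotes a new symbol, used only once.

\subsection{Two Repeated Symbols}\label{sec:two}

\textbf{Reduction Phase 1.}
Let $G$ be a graph with $m\ge1$ edges and no isolated vertices. We first build a string $S$ of integers and markers. Replace each edge by two opposite arcs. An arc $e=(i,j)$ gets a symbol $x_e$ and two \emph{ports} $p_{e,i},p_{e,j}$. For a vertex $i$ with incident arcs $e_1,\dots,e_D$, put
\[
U_1=p_{e_1,i},\qquad U_{t+1}=p_{e_{t+1},i}\,x_{e_t}\,U_t,
\]
and output the substrings
\[
\square\,x_{e_D}U_D\,\$_i,\qquad \square\,U_t\,\ell_{i,t},\qquad \square\,U_t\,\ell'_{i,t}\qquad(1\le t\le D).
\]
The string $S$ is the concatenation of all these substrings, followed by $\square\top\bot\,\$$. The markers are the $\$_i$ and $\$$. Identify the other $O(m)$ symbols with $2,4,6,\dots$ in this order:
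\begin{enumerate}
\item $\bot$;
\item for each $i$ in turn, $\ell_{i,1},\dots,\ell_{i,D},\ell'_{i,D},\dots,\ell'_{i,1}$;
\item for each arc $e=(i,j)$ in turn, $p_{e,i},p_{e,j}$;
\item the symbols $x_e$, then the symbols $\square$, and finally $\top$.
\end{enumerate}

Consider an order in which each marker is \emph{low} (before all integers) or \emph{high} (after all integers). The $\$_i$ define a cut of $G$, whose size we denote by $\cut$. Let $L$ be the BWT of $S$. For an integer symbol $a$, let $\kappa(a)$ be the number of runs of $a$ after all markers and all smaller integers are deleted from $L$.

\begin{lemma}\label{lem:kappa}
$\sum_a\kappa(a)=C-\cut$, where $C=O(m)$ depends only on $G$.
\end{lemma}
\begin{proof}
A symbol occurring once has $\kappa=1$. For $t\ge2$, the port $p_{e_t,i}$ colors exactly the rows starting with $x_{e_{t-1}}p_{e_{t-1},i}$, so it too has $\kappa=1$.

The port $p_{e_1,i}$ colors the row starting with $\$_i$ and the consecutive rows starting with some $\ell_{i,t}$ or $\ell'_{i,t}$. Between these lies the row starting with $\bot$ or the row starting with $\top$. Both have colors larger than every port. Hence $\kappa(p_{e_1,i})=2$.

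For $e=(i,j)$, the color $x_e$ occurs only in the adjacent blocks of $p_{e,i}$ and $p_{e,j}$. Let $e=e_t$ at vertex $i$. The rows of the first block start with $U_t$, followed by $\$_i$ or by some $\ell_{i,u}$ or $\ell'_{i,u}$ with $u\ge t$. Their colors therefore read
\[
x_e\,\square\,x_e^{2(D-t)}\,\square\quad\text{if $\$_i$ is low},\qquad
\square\,x_e^{2(D-t)}\,\square\,x_e\quad\text{if $\$_i$ is high}.
\]
The second block has the same form. Each $\square$ is larger than $x_e$. So $\kappa(x_e)$ equals a number $c_e\le4$ that is independent of the order, except that it is $c_e-1$ when $\$_i$ is high and $\$_j$ is low. This happens for one arc of each cut edge and for no other arc.
\end{proof}

\noindent\textbf{Reduction Phase 2.}
Obtain $T$ from $S$ by replacing each integer $a$ with $1^a0$. Then $|T|=O(m^2)$, and only $0$ and $1$ repeat. Take any order $\pi$, with $\$$ anywhere. After a reversal we may assume $0\prec1$. Call a marker low if it precedes $1$ and high otherwise. Rows of $S$ then compare as their encodings do.

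\begin{lemma}\label{lem:binary}
$r(\pi)=2(C-\cut)+\alpha+2\beta$, where $\alpha\in\{0,1\}$ indicates that some marker precedes $0$, and $\beta\in\{0,1\}$ that some marker lies between $0$ and $1$.
\end{lemma}
\begin{proof}
The $1$-block consists of the rows starting with $1^s0$, for $s=1,\dots,\top$ in turn. For a given $s$, these correspond in order to the rows of $S$ whose color is an integer $a\ge s$. The color in $T$ is $1$ exactly when $a>s$. For $a=s$ it is $0$, unless $s$ is a symbol $\square$ following a marker, in which case there is only one such row.

Thus an even $s$ gives $\kappa(s)$ runs of colors other than $1$, and an odd $s$ gives a nonempty string of $1$'s. The $1$-block begins with color $1$ and ends with color $0$, so it has $2\sum_a\kappa(a)$ runs.

The $0$-block has color $1$ throughout, and rows starting with a marker have color $0$. Hence high markers add no run, markers between $0$ and $1$ add two in total, and markers before $0$ add one.
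\end{proof}

Every cut is realized with $\$$ first, $\alpha=1$ and $\beta=0$. If $\alpha=\beta=0$, then $\cut=0$. So for both AO and AP the optimum is $2(C-\mc(G))+1$. This is $O(\mc(G))$, since $\mc(G)\ge m/2$. An order whose cut has error $\Delta\ge1$ has error at least $2\Delta-1\ge\Delta$. We thus have an L-reduction, and the hardness claims of Theorems~\ref{thm:main}(a) and~\ref{thm:ap} follow. Both problems are clearly in NP.

\subsection{Two Occurrences per Symbol}\label{sec:twice}

Let $G$ be cubic with $N$ vertices. For each vertex $v$, with edges $e_1,e_2,e_3$, output
\[
x_{e_t}\,a_{v,t}\,b_{v,t-1}\,\square\qquad\text{and}\qquad a_{v,t}\,b_{v,t}\,\square\qquad(t=1,2,3).
\]
Concatenate these substrings and append $\$$. Then $n=21N+1$. The symbols $x_e$, $a_{v,t}$, $b_{v,1}$ and $b_{v,2}$ occur twice, and all others once. Call a symbol \emph{joined} if it has two copies that are adjacent in the BWT. Then $r(\pi)$ is $n$ minus the number of joined symbols.

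\begin{lemma}
Every order $\pi$ yields a cut with $r(\pi)\ge16N+1-\cut$. Every cut yields an order with $r(\pi)\le16N+1-\cut$.
\end{lemma}
\begin{proof}
Let $\beta(v,t)=1$ if $b_{v,t-1}\prec b_{v,t}$, and $0$ otherwise. The $a_{v,t}$-block has two rows, and the one of color $x_{e_t}$ comes first exactly when $\beta(v,t)=1$. So $x_e$ can be joined only if the bits at the two ends of $e$ differ.

If $a_{v,t}$ is joined, then $b_{v,t-1}$ and $b_{v,t}$ are neighbors in $\pi$. If this holds for all three $t$, the three bits of $v$ agree. Put each $v$ on the side given by the majority of its bits. At most one bit disagrees, and then some $a_{v,t}$ is not joined. Hence at most $3N+\cut$ of the symbols $x_e$ and $a_{v,t}$ are joined. At most $2N$ others are.

Conversely, given a cut, list $b_{v,0},\dots,b_{v,3}$ consecutively, forward or backward according to the side of $v$. For $t=1,2$, make the two symbols $\square$ that follow $b_{v,t}$ neighbors. Order them so that, in the $b_{v,t}$-block, the row of color $a_{v,t}$ faces the $b_{v,t-1}$-block. This joins every $a_{v,t}$, $b_{v,1}$ and $b_{v,2}$. For each cut edge $e$, make its two symbols $a_{v,t}$ neighbors, with the one of bit $0$ first. This joins $x_e$. These requirements concern disjoint sets of symbols, so one order meets them all.
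\end{proof}

Since $\mc(G)\ge3N/4$, this is an L-reduction. On texts of this class every order is a $2$-approximation, because $n/2\le\sigma\le r(\pi)\le n$. This proves Theorem~\ref{thm:main}(b).

\subsection{Larger Frequencies}\label{sec:freq}

\textbf{Reduction Phase 1.}
A \emph{constraint} on four distinct symbols is a condition $a\prec b\Leftrightarrow c\prec d$.

\begin{lemma}\label{lem:csp}
A formula produced by Lemma~\ref{lem:pcp} can be mapped to a linear number $M$ of constraints, with each symbol in $O(1)$ of them. If the formula is satisfiable, some order satisfies all constraints. Otherwise every order violates $\Omega(M)$ of them.
\end{lemma}
\begin{proof}
By repeating literals, assume each clause has exactly three. Add to each clause $K$ a new variable $z_K$ as a fourth literal. Represent each variable by two symbols, whose relative order is its truth value. Give each clause four symbols $q_0,\dots,q_3$, and constrain $q_j\prec q_{(j+1)\bmod4}$ to be equivalent to its $j$th literal. These constraints can be met exactly when the four literals are not all equal. Finally, require $z_K=z_{K'}$ along the edges of a constant-degree expander on the clauses.

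A satisfying assignment, with all $z_K$ false, gives an order that meets every constraint. Now let an order violate $\nu$ constraints. After a reversal, at most half of the $z_K$ are true, and by expansion only $O(\nu)$ are. If $z_K$ is false and the four constraints of $K$ hold, then an original literal of $K$ is true. So only $O(\nu)$ clauses are violated.
\end{proof}

\noindent\textbf{Reduction Phase 2.}
Let $\phi$ be the morphism $0\mapsto01$, $1\mapsto0$. Let $P_0$ be empty, $P_{h+1}=\phi(P_h)0$, and $W_h=P_h\star$. Then $2^{\Omega(h)}\le|W_h|\le2^h$.

\begin{lemma}\label{lem:fib}
If $0\prec\star\prec1$, a nonempty proper suffix of $W_h$ is smaller than $W_h$ exactly when it is preceded by $1$. If $\star$ is the least or the greatest symbol, there are $h$ proper suffixes whose preceding symbols alternate in sorted order.
\end{lemma}
\begin{proof}
We prove the first claim by induction, the case $h=0$ being empty. A suffix of $W_{h+1}$ starting with $1$ or $\star$ is preceded by $0$ and is larger than $W_{h+1}$. The other suffixes are the images of the suffixes of $W_h$ under $S\star\mapsto\phi(S)0\star$. This map reverses the order, since at a first difference the symbols $0,\star,1$ turn into strings starting with $01,0\star,00$. It also exchanges the preceding symbols $0$ and $1$. The claim follows.

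For $i<h$, the word $P_i$ is a proper prefix of $P_h$, and it is a suffix of $P_h$ preceded by $i\bmod2$. This is clear for $i=0$, and it passes from $(i,h)$ to $(i+1,h+1)$ by applying $\phi$. If $\star$ is least or greatest, the suffixes $W_0,\dots,W_{h-1}$ thus form a monotone sequence with alternating preceding symbols.
\end{proof}

For each constraint $a\prec b\Leftrightarrow c\prec d$, take new symbols $y,y',y''$ and output the image of $W_h$ under
\[
0\mapsto y\,a\,y'c,\qquad \star\mapsto y\,a\,y'd\,y'',\qquad 1\mapsto y\,b.
\]
Concatenate these strings and append $\$$. Each string has length at most $5\cdot2^h$. Each symbol occurs at most $C_0 2^h$ times, for a constant $C_0\ge10$.

\begin{lemma}\label{lem:gap}
If $\pi$ satisfies all constraints, then $r(\pi)\le9M+1$. If it violates $\nu$ constraints, then $r(\pi)\ge\nu(h-1)$.
\end{lemma}
\begin{proof}
The $y$-block of a constraint lists the suffixes of $W_h$, sorted by the order of the three images. The colors $c$ and $b$ stand for the preceding symbols $0$ and $1$. The image of $\star$ lies between the other two exactly when the constraint holds. By Lemma~\ref{lem:fib}, the block then has at most three runs, and otherwise it contains at least $h-1$ breaks. The other rows of this constraint start with $y'$, $y''$, $ay'$, $by$, $cy$ or $dy''$. Each of these six prefixes determines the color.
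\end{proof}

\noindent\textbf{Proof of the hardness in Theorem~\ref{thm:freq}:}
For constant $f$, take $h=\lfloor\log(f/C_0)\rfloor$. Lemmas~\ref{lem:csp} and~\ref{lem:gap} give a ratio of $\Omega(\log f)$ once $f$ exceeds an absolute constant. Section~\ref{sec:twice} covers smaller $f$, if $c$ is small enough.

For unbounded $f$, put $n=M^2$, $f'=\min\{f(n),M\}$ and $h=\lfloor\log(f'/C_0)\rfloor$. Apply the construction to $\lfloor M/f'\rfloor$ disjoint copies of the system, which have $M'=\Theta(n/f')$ constraints in all. Their strings have total length at most $n/2$. Pad the text to length $n$ with $O(M')$ runs, each of a new symbol and of length at most $f'$. The block of each new symbol has at most three runs. The optimum is therefore $O(M')$ or $\Omega(M'h)$, and $h=\Omega(\log f(n))$.\qed

\section{Approximating Alphabet Ordering}\label{sec:approx}

Let $\pi^*$ be an optimal order for the problem at hand, AO or AP, and put $r^*=r(\pi^*)\ge\sigma$.

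\subsection{Decomposing the Trie}

Consider the compacted trie of the rows, and identify each internal node with its string. An order $\pi$ sorts the children of each node, and the leaf colors then spell the BWT. A node is \emph{pure} if all its leaves have one color, and \emph{mixed} otherwise. A mixed node is a \emph{junction} unless it has exactly one mixed child. The other mixed nodes form maximal downward paths, called \emph{spines}.

Mixed nodes without mixed children have disjoint sets of leaves, each containing a break of $\pi^*$. There are thus fewer than $r^*$ of them. It follows that there are at most $2r^*$ junctions, at most $2r^*$ mixed children of junctions, and at most $2r^*$ spines.

We divide each spine into \emph{units}. A maximal sequence of consecutive nodes whose pure children all have one common color is a \emph{plain} unit. A node with pure children of several colors is a unit by itself. Any two consecutive units have pure children of at least two colors.

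Under $\pi$, each pure child of a spine node lies to the left or right of the mixed child. For consecutive spine nodes, the leaves of the left pure children form an interval of rows, as do those of the right pure children. A \emph{window} consists of three consecutive units. It is \emph{quiet} under $\pi$ if each of its two intervals has at most one color. A quiet window has exactly two colors, one on each side.

For a mixed node $v$, let $g_v(\pi)$ be the number of runs in the color sequence of its pure children, skipping the mixed ones.

\begin{lemma}\label{lem:lower}
At most $3r^*$ windows are not quiet under $\pi^*$. Moreover $\sum_v\max\{g_v(\pi^*)-2,0\}\le3r^*$.
\end{lemma}
\begin{proof}
A window that is not quiet has a break in one of its intervals, and a leaf belongs to at most three windows. Next, $g_v(\pi^*)-1$ is at most the number of mixed children of $v$ plus the number of breaks whose lowest common ancestor is $v$. Sum this bound, recalling that a spine node has one mixed child.
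\end{proof}

Let $\mathcal Q$ be a set of windows, and $q$ the number of windows outside it. A node is \emph{exposed} if it is a junction, or a non-plain unit lying in no window of $\mathcal Q$.

\begin{lemma}\label{lem:upper}
There are $O(r^*+q)$ exposed nodes. If all windows of $\mathcal Q$ are quiet under $\pi$, then
\[
r(\pi)\le O(r^*+q)+\sum_{v\text{ exposed}}g_v(\pi).
\]
\end{lemma}
\begin{proof}
A unit lying in no window of $\mathcal Q$ is in one of the other windows or on a spine with at most two units. There are at most $3q+4r^*$ such units, which gives the first claim.

For the second, we cover all rows by intervals of one color. The set $\mathcal Q$ splits into at most $2r^*+q$ maximal sequences of consecutive windows. Two consecutive quiet windows share two units. These show both colors and so have leaves on both sides. Hence the left color and the right color are constant along a sequence, and two intervals cover it. Two intervals also cover each remaining plain unit. For an exposed node $v$, it suffices to use $g_v(\pi)$ intervals plus one for each mixed child.
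\end{proof}

\subsection{Bounded Frequency}

We prove the upper bound in Theorem~\ref{thm:freq} using a sum of logarithms of subtree sizes, a potential familiar from splay trees \cite{ST}. For an internal node $v$, let $d(v)$ be its number of children and $s(v)$ its number of leaves, except that $s(\mathrm{root})=f$. For each color $a$ below $v$, let $s_a(v)$ count the leaves of color $a$, and $d_a(v)$ the children containing such a leaf. Then $s_a(v)\le s(v)\le f$.

\begin{lemma}\label{lem:pot}
$\displaystyle\sum_v\sum_a(d_a(v)-1)\log\frac{s(v)}{s_a(v)}\le r^*\log f$.
\end{lemma}
\begin{proof}
The internal nodes other than the root are exactly the strings $av$ with $d_a(v)\ge2$. Such a node has $d_a(v)$ children and $s_a(v)$ leaves. Therefore
\[
\sum_v\sum_a(d_a(v)-1)\log s_a(v)=\sum_v(d(v)-1)\log s(v)-(\sigma-1)\log f.
\]
Put $\mu(v)=\sum_a(d_a(v)-1)-(d(v)-1)$. The sum in the lemma then equals
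\[
\sum_v\mu(v)\log s(v)+(\sigma-1)\log f.
\]
Under $\pi^*$, consider the pairs of successive occurrences of one color. Exactly $\sum_a(d_a(v)-1)$ of them have lowest common ancestor $v$, and at most $d(v)-1$ of those are pairs of adjacent rows. In total, $r^*-\sigma$ pairs are not adjacent. Hence $\sum_v\max\{\mu(v),0\}\le r^*-\sigma$, and the bound follows.
\end{proof}

\noindent\textbf{Proof of the upper bound in Theorem~\ref{thm:freq}:}
Let $v$ be a mixed node other than the root. Call a pure child of color $a$ \emph{minor} if $s_a(v)\le\frac23s(v)$. There are at most $d_a(v)-1$ pure children of color $a$, or one more if no mixed child contains $a$. In the latter case some break of $\pi^*$ involves color $a$ and has lowest common ancestor $v$. This case therefore arises at most $2r^*$ times. By Lemma~\ref{lem:pot}, there are $O(r^*\log f)$ minor children in all.

The non-minor pure children of $v$ share one color. So $g_v(\pi)$ is at most one plus twice the number of minor children of $v$. For the root, $g_v(\pi)\le\sigma$.

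It remains to count units. A unit without a minor child, and not containing the root, is plain. Suppose two such units are consecutive. Let $v$ be the last node of the upper one, $v'$ the first node of the lower one, and $b$ the color of the lower one. Then
\[
\tfrac13s(v)>s_b(v)\ge s_b(v')>\tfrac23s(v').
\]
The size halves, so this occurs at most $\log f$ times per spine. There are thus $O(r^*\log f)$ units. Lemma~\ref{lem:upper} with $\mathcal Q=\emptyset$ gives $r(\pi)=O(r^*\log f)$ for every $\pi$.\qed

\section{Constrained Alphabet Ordering with Arbitrary Placement}

We now give the algorithm of Theorem~\ref{thm:ap}. Assign the fixed symbols the \emph{positions} $1,3,\dots,J-1$ in order. Each marker must receive one of the positions $0,2,\dots,J$. Markers in the same position will be sorted by the circular text preceding them, read backward and compared under any one order. The \emph{symbol} of a child is the first symbol on its edge, and the child takes the position of that symbol. By the tie rule, pure children of a node that share a position and a color are consecutive.

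A child whose symbol is a marker is a leaf, and a marker is a child of $v$ exactly when the string $v$ precedes it. This gives a nesting property:
\begin{quote}
$(*)$ Let markers $i,j$ be children of $v$, and let $i$ be a child of $u\ne v$ with $|u|\le|v|$. Then $u$ is a proper suffix of $v$, so $j$ is also a child of $u$ and has the same color there as $i$.
\end{quote}

\subsection{Rigid Windows}

A window is \emph{anchored} if one of its pure children has a fixed symbol. Mixed children always have fixed symbols, so the side of this pure child is known. If an anchored window has exactly two colors, that child determines the side each color must take for the window to be quiet. We call the window \emph{rigid} if, in addition, all its pure children with fixed symbols lie on the required sides.

A rigid window is quiet exactly when a known list of \emph{conditions} holds, each requiring a marker to lie on a given side of a fixed symbol. An anchored window that is not rigid is never quiet. The key fact is that few windows leave the choice of sides open.

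\begin{lemma}\label{lem:rigid}
At most $8r^*$ windows are not rigid.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lower}, it suffices to show that at most $5r^*$ unanchored windows are quiet under $\pi^*$. A node with markers of different colors corresponds to a branching node in the trie of the reversed texts preceding the markers. There are fewer than $\sigma\le r^*$ such nodes, so we may discard the at most $3r^*$ windows containing one.

Each remaining window consists of three plain units, with colors $x,y,x$ for some $x\ne y$. We show that at most $r^*$ of them have $x$ on the left; the other case is symmetric. Let $v$ be the last node of the first unit and $v'$ the first node of the third. The last left leaf of $v$ and the first left leaf of $v'$ form a gap with color $x$ on both rows. Its longest common prefix is $v$, so it determines the window. Its second row starts with $v'$ followed by a marker.

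Suppose that iterating the LF-map takes this gap to the gap of another such window. The iteration prepends to both rows a string $z$ that ends with $x$ and contains no marker. The corresponding nodes of the second window are then $zv$ and $zv'$. Its middle unit contains a node $zw$ strictly between them. Since $zw$ has two children, $w$ is a node with two children containing color $x$. But $w$ lies strictly between $v$ and $v'$, where all pure children have color $y$. This is a contradiction.

Iterating the LF-map takes every gap to a break, since the common prefix grows. By injectivity, if two gaps reach the same break, then one is an iterate of the other. So our windows lead to distinct breaks.
\end{proof}

\subsection{A Linear Program}

All variables below are nonnegative. Each symbol $i$ has a probability distribution $x_i$ on positions. For a fixed symbol it is concentrated on that symbol's position, and for a marker it is supported on even positions. Each rigid window $W$ has a variable $\lambda_W$. For each condition of $W$, concerning a marker $i$, we require $\lambda_W$ to be at least the $x_i$-mass of the violating positions.

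For each mixed node $v$, each color $c$ of its pure children, and each position $p$, there are variables $y_{c,p}$ and $z_{c,p}$ (we omit the index $v$). We require
\begin{gather}
y_{c,0}=0,\qquad \sum_c y_{c,p}\le1,\qquad |y_{c,p+1}-y_{c,p}|\le z_{c,p}\quad(p<J\text{ in the last}),\label{eq:y}\\
y_{c,a}+\sum_{p=a}^b z_{c,p}\ge x_i([a,b]),\label{eq:z}
\end{gather}
where \eqref{eq:z} ranges over all $a\le b$ and all pure children of $v$, with $i$ the child's symbol and $c$ its color. Put $Z_v=\sum_{c,p}z_{c,p}$ and require $t_v\ge Z_v-4$. The objective is to minimize $\sum_W\lambda_W+\sum_vt_v$. The program has polynomial size.

\begin{lemma}\label{lem:lp}
The optimum of the program is at most $9r^*$.
\end{lemma}
\begin{proof}
Concentrate $x_i$ on the position of $i$ in $\pi^*$, and let $\lambda_W$ indicate that $W$ is not quiet. At a node $v$, consider the color sequence of the pure children. Let $y_{c,p}$ indicate that the last pure child with position below $p$ exists and has color $c$. Let $z_{c,p}$ indicate that a run of $c$, or the run directly after one, starts at position $p$.

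Then \eqref{eq:y} holds. If a child of color $c$ lies in $[a,b]$, then either its run starts in $[a,b]$ or $y_{c,a}=1$, so \eqref{eq:z} holds. Finally $Z_v\le2g_v(\pi^*)$, and Lemma~\ref{lem:lower} bounds the objective by $3r^*+6r^*$.
\end{proof}

\subsection{Rounding}

Take an optimal solution. We first discard the tails of each distribution, in the manner of the filtering of Lin and Vitter \cite{LV}. Let $I_i=[a,b]$, where $a$ is least with $x_i([0,a])\ge1/8$ and $b$ is greatest with $x_i([b,J])\ge1/8$. Both endpoints lie in the support of $x_i$, and $x_i(I_i)>3/4$.

Let $\mathcal Q$ be the set of rigid windows with $\lambda_W<1/8$. Any placement of the markers inside their intervals $I_i$ makes all of $\mathcal Q$ quiet. By Lemmas~\ref{lem:rigid} and~\ref{lem:lp}, at most $80r^*$ windows lie outside $\mathcal Q$.

A marker can be a child of many nodes. The next lemma finds one placement that serves all of them.

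\begin{lemma}\label{lem:round}
In polynomial time, each marker $i$ can be placed in $I_i$ so that the resulting order $\pi$ has $g_v(\pi)\le57Z_v$ for every mixed node $v$.
\end{lemma}
\begin{proof}
Fix $v$ and a color $c$ of its pure children. Let $B_c$ be the set of positions $p$ with
\[
\Bigl\lfloor8\sum_{p'\le p}z_{c,p'}\Bigr\rfloor>\Bigl\lfloor8\sum_{p'<p}z_{c,p'}\Bigr\rfloor.
\]
Then $\sum_c|B_c|\le8Z_v$, and the $z_{c,p}$ sum to less than $1/8$ on any interval avoiding $B_c$. A \emph{$c$-zone} is a maximal interval avoiding $B_c$ that contains $I_i$ for some pure child with symbol $i$ and color $c$.

At the left end $a$ of this $I_i$, inequality \eqref{eq:z} gives $y_{c,a}>5/8$. By \eqref{eq:y}, $y_{c,p}>1/2$ throughout the zone. Hence all zones of $v$ are disjoint. Taking $[a,b]=[0,J]$ in \eqref{eq:z} shows that there are at most $Z_v$ colors. So there are at most $9Z_v$ zones.

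For each marker $i$ we maintain a set $R_i$ of even positions that meets $I_i$. Initially it contains all even positions. Process the mixed nodes by increasing string length. When $v$ is reached, all its markers have the same set $R$, since by $(*)$ they have received the same updates. For each marker of color $c$ at $v$, keep only
\begin{itemize}
\item the elements of $R$ that lie in $c$-zones, and
\item for each $p\in B_c$, the nearest element of $R$ at or before $p$ and the nearest at or after $p$, when they exist.
\end{itemize}
The new set still meets $I_i$. This is clear if $I_i$ lies in a $c$-zone. Otherwise $I_i$ contains some $p\in B_c$ and an element of $R$, so it contains the nearest element of $R$ on that side of $p$. At the end, place $i$ at any position in $R_i\cap I_i$.

The sets only shrink. So each pure child of $v$ of color $c$ ends up in a $c$-zone or at one of at most $3|B_c|$ positions: a point of $B_c$ if its symbol is fixed, or a retained neighbor of such a point if it is a marker. The children lying in zones of their own color form at most $9Z_v$ runs. The others fall into at most $24Z_v$ groups with a common position and color. Each group is consecutive, so inserting it adds at most two runs.
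\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:ap}:}
Hardness was shown in Section~\ref{sec:two}. For the order of Lemma~\ref{lem:round}, Lemma~\ref{lem:upper} applies with $q\le80r^*$. There are $O(r^*)$ exposed nodes, so by Lemma~\ref{lem:lp},
\[
r(\pi)\le O(r^*)+57\sum_{v\text{ exposed}}(t_v+4)=O(r^*).
\]
Every step takes polynomial time.\qed

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:k}:}
Fix $\$$ first, try all $k!$ orders of the repeated symbols, and apply Theorem~\ref{thm:ap} with the other symbols as markers. Return the best result. For the converse, use Lemmas~\ref{lem:csp} and~\ref{lem:gap} with $M=m\log^{O(1)}m$ and $h=\lceil M^{1/(1+\gamma/2)}\rceil$. For large $M$ we have $\Omega(h)\le\log n\le2h$ and $k=O(M)\le\log^{1+\gamma}n$. The optima in the two cases differ by a factor $\Omega(\log n)$, and time polynomial in $n$ is $2^{O(h)}$.\qed

\subsection{One Repeated Symbol}

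Corollary~\ref{cor:k} places class (a) in APX. To finish Theorem~\ref{thm:main}, suppose that only $a$ repeats. (If nothing repeats, all orders give $n$ runs.) Call all other symbols markers. The \emph{height} of a marker is the number of $a$'s directly before it. Each marker forms its own run, so we must minimize the number of runs of $a$.

The rows starting with $a^t$ come in three parts. In the middle are those starting with $a^{t+1}$. Before and after them is one row for each marker of height at least $t$, on the side where that marker lies relative to $a$. This row has color $a$ exactly when the height exceeds $t$.

Moving a marker next to another of equal height creates no new run of $a$. We may therefore treat the markers of each height as one, keeping $\$$ first. Now consider the markers other than $\$$ by increasing height. If the current one lies between two taller ones on its side of $a$, move it directly before the first taller one on that side. By induction it passes only taller markers. So nothing changes for $t$ below its height. At its height, its row is removed from between two $a$'s and inserted elsewhere, which does not increase the number of runs.

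Thus some optimal order is given by one of four choices for each marker other than $\$$: its side of $a$, and whether it precedes or follows all taller such markers on that side. We optimize these choices by dynamic programming over decreasing $t$. The state records which sides already hold such a marker, and whether the first and last rows starting with $a^t$ have color $a$. This determines the runs added in the next step. There are $O(1)$ states for each $t$, which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Discussion and Open Problems}

Our approximation bounds are tight up to constant factors, which we have not optimized. The exact threshold for AP is open, even over a binary alphabet. Corollary~\ref{cor:k} also leaves a narrow range of $k$ around $\log n$ undecided.

The following problem combines our two restrictions.

\begin{problem}[Placement of Rare Symbols]
Solve AP when each marker may occur up to $f$ times, with no bound on the frequencies of the fixed symbols.
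\end{problem}

Section~\ref{sec:freq} gives a lower bound of $\Omega(\log f)$ on the ratio. Our rounding relies on property $(*)$, which already fails for $f=2$, and we do not know whether that case has a constant-factor approximation.

\end{document}
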